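# Optimal designs for interference models with few replicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact designs are studied under the interference model when the number of treatments is large and the mean replication $r$ is fixed. For long blocks, uncorrelated errors and any integer $r\ge4$, the largest $A$-efficiency among all designs is shown to converge to $(r-2)/(r-1)$. The limit for the $D$-criterion is also found, together with necessary and sufficient conditions for attaining either limit. The main condition is the opposite of neighbor balance at distance two: the left and right neighbor effects must be almost completely aliased with each other. The same limits hold for two-dimensional blocks with a separate effect for each of the four neighbors. In comparison, the limiting $A$-efficiency of a randomized design is at most $(r-3)/(r-1)$ in one dimension and $(r-5)_+/(r-1)$ in two. The designs constructed here are also asymptotically minimax when the errors have an unknown short-range correlation.

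## 1. Introduction

In variety trials, the yield of a plot often depends on the varieties grown next to it; see Kempton (1982) and Besag and Kempton (1986). The standard response at the design stage is to balance the pairs of treatments at distances one and two. Such designs were catalogued by Azaïs, Bailey and Monod (1993), and their optimality and efficiency were studied by Druilhet (1999) and Zheng, Ai and Li (2017). For blocks without guard plots, Kunert and Martin (2000) and Kunert and Mersmann (2011) applied the method of Kushner (1997), and Zheng (2015) characterized all universally optimal measures by linear equations. Hedayat, Xu and Zheng (2020) developed such a theory for two-dimensional blocks. Weakly balanced designs for one-sided effects were studied by Bailey et al. (2017).

With $t$ treatments, a design balanced for neighbors needs about $t$ replicates. A variety trial may have hundreds of treatments and only four replicates. To our knowledge, neither the best achievable precision nor the form of an optimal design has been determined in this situation. This paper determines both, asymptotically, for long blocks and among all exact designs. The approximate theory bound turns out to be unattainable, and balance at distance two turns out to be harmful. In an optimal design, the treatment two plots ahead is almost always a fixed function of the present one. The left and right effects then act as a single nuisance factor. With four replicates, this at least halves the limiting average variance of a randomized design.

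Let $\Omega_{n,k,t}$ be the set of all designs for $t$ treatments in $n$ blocks of size $k$, each block being a $k_1\times\cdots\times k_q$ box of plots. Let $\mathcal H\subset\mathbb Z^q$ be a set of $m\ge2$ offsets such that $\mathcal H=-\mathcal H$ and each offset has an odd coordinate sum. The response on plot $x$ of block $i$ is
$$Y_x=\mu+\beta_i+\tau_{d(x)}+\sum_{h\in\mathcal H}\lambda_{h,d(x+h)}+\varepsilon_x, \tag{1}$$
where $d(x)$ is the treatment on $x$. A term of the sum is omitted when $x+h$ is outside the block. The case $q=1$, $\mathcal H=\{\pm1\}$ is the directional model of Zheng (2015). The case $q=2$, $\mathcal H=\{(\pm1,0),(0,\pm1)\}$ has four sets of neighbor effects.

Except in Theorem 5, the errors are uncorrelated with mean zero and variance one. A within-block covariance of type-$H$ only rescales the information [Kushner (1997)]. Let $U$, $T$ and $L_h$ be the design matrices of $\beta$, $\tau$ and $\lambda_h$, and write $\mathrm{pr}^\perp X=I-X(X'X)^-X'$. The information matrix for $\tau$ is
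$$C_d=T'\,\mathrm{pr}^\perp(U\,|\,L_h,\ h\in\mathcal H)\,T .$$
Let $0=a_0\le a_1\le\cdots\le a_{t-1}$ be its eigenvalues, and let $\nu_d$ be the empirical distribution of $a_1,\dots,a_{t-1}$. With $N=nk=rt$, define
$$\mathcal E_A(d)=\frac{t-1}{r\sum_{i\ge1}a_i^{-1}},\qquad \mathcal E_D(d)=\frac1r\Big(\prod_{i\ge1}a_i\Big)^{1/(t-1)} .$$
Zheng (2015) divides by $ny^*/(t-1)$ instead of $r$, where $y^*$ is the approximate theory optimum. The two divisors differ by a factor $1-O(1/k)$, as one sees from the uniform measure on all sequences.

Throughout, $q$, $\mathcal H$ and the integer $r$ are fixed, and limits are taken as $\min_jk_j\to\infty$. This forces $t\to\infty$. No other relation among $n$, $k$ and $t$ is assumed, so both $r$ complete blocks and many incomplete blocks are covered. Our main result is that, for $r\ge4$,
$$\max_{\Omega_{n,k,t}}\mathcal E_A\to e_A:=\frac{r-2}{r-1},\qquad \max_{\Omega_{n,k,t}}\mathcal E_D\to e_D:=\frac{(r-1)^{2r-2}}{r^r(r-2)^{r-2}} . \tag{2}$$
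These limits do not depend on the number $m$ of neighbors.

The constants come from the Kesten–McKay law. Let $Z$ have density $r\sqrt{4(r-1)-x^2}/\{2\pi(r^2-x^2)\}$ on $|x|\le2\sqrt{r-1}$. McKay (1981) showed that this is the limiting adjacency spectrum of $r$-regular graphs in which the number of cycles of each fixed length is negligible relative to the number of vertices. His proof by moments allows multiple edges. Let $\nu_r$ be the law of $r-Z^2/r$. For $r\ge3$ its support lies in $[1/3,r]$. The Green function of the regular tree and the spanning tree constant of McKay (1983) give
$$\int a^{-1}d\nu_r=\frac1{re_A},\qquad\int\log a\,d\nu_r=\log(re_D). \tag{3}$$

The paper is arranged as follows. Section 2 proves the upper bounds in (2). Section 3 characterizes the designs that attain them, and Section 4 constructs such designs. Section 5 treats randomized designs and correlated errors. Section 6 gives examples.

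## 2. The neighbor graph: An upper bound for all designs

Inequalities between symmetric matrices refer to the Loewner order, and $\|\cdot\|$ is the Frobenius norm.

**Lemma 1.** *If $(T|X)-(\tilde T|\tilde X)$ has rank at most $j$, then $T'\mathrm{pr}^\perp(X)T-\tilde T'\mathrm{pr}^\perp(\tilde X)\tilde T$ has rank at most $4j$. Hence the eigenvalue counting functions of the two information matrices differ by at most $4j$.*

*Proof.* The subspace $X\ker(X-\tilde X)$ has codimension at most $j$ in the column spaces of both $X$ and $\tilde X$. So the projections differ by rank at most $2j$. Replacing $T$ by $\tilde T$ adds at most $2j$. The last claim is eigenvalue interlacing. ∎

Let $b$ be the number of plots that have a neighbor outside their block, and put $\omega=b/N$. Then $n\le b$, $1/t\le r\omega$ and $\omega\to0$. Define $L_h^\circ$ like $L_h$, but reading $x+h$ cyclically within the block. Put
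$$C^\circ=T'\mathrm{pr}^\perp(L_h^\circ,\ h\in\mathcal H)T,\qquad C_h=T'\mathrm{pr}^\perp(L_h^\circ)T=R-S_hR^+S_h',$$
where $R$ is the diagonal matrix of replications and $S_h=T'L_h^\circ=S_{-h}'$. By Lemma 1,
$$C^\circ\le C_h,\qquad \operatorname{rank}(C_d-C^\circ)\le8b. \tag{4}$$

The *neighbor graph* $G_h$ has two vertices $u$ and $\hat u$ for each treatment $u$. Each plot $x$ is an edge joining $d(x)$ to $\widehat{d(x+h)}$, with $x+h$ read cyclically. Thus $G_h$ has $2t$ vertices and $rt$ edges, and its Laplacian is
$$\Lambda=\begin{pmatrix}R&-S_h\\-S_h'&R\end{pmatrix}.$$
A pair of parallel edges counts as a cycle of length two. Each edge gives two arcs $e$ and $\bar e$. Give each cycle $\Gamma$ an arbitrary direction and starting vertex $u(\Gamma)$. For arc weights $w_e$, let $w(\Gamma)$ be the product of the weights along $\Gamma$.

The next lemma is a form of the weighted Ihara–Bass formula of Watanabe and Fukumizu (2009), evaluated at a fixed point of Gaussian belief propagation. We include a proof.

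**Lemma 2.** *For $z>0$ there are positive numbers $g_u$ and $p_e$, with $p_e+p_{\bar e}<1$, such that for each vertex $u$ and each arc $e$ leaving $u$,*
$$zg_u+\sum_{f\text{ leaving }u}p_f=1,\qquad g_u=\frac{p_e(1-p_e)}{1-p_e-p_{\bar e}}. \tag{5}$$
*Moreover, with $w_e=p_{\bar e}/(1-p_e)$,*
$$\operatorname{tr}(\Lambda+zI)^{-1}\ge\sum_ug_u+\sum_\Gamma g_{u(\Gamma)}w(\Gamma), \tag{6}$$
$$\log\det(\Lambda+zI)\le-\sum_u\log g_u-\sum_{\rm edges}\log(1-w_ew_{\bar e})-\sum_\Gamma w(\Gamma). \tag{7}$$

*Proof.* Write $e\to f$ if $f\ne\bar e$ starts where $e$ ends. Iteration from $y_e\equiv z$ is increasing and bounded, and so gives a positive solution of
$$y_e=z+\sum_{f:\,e\to f}\frac{y_f}{1+y_f}.$$
Put $w_e=1/(1+y_e)$ and $1/g_u=z+\sum_{e\text{ leaving }u}y_ew_e$. For $e$ leaving $u$, put $p_e=g_uy_ew_e$ and $\chi=y_e+y_{\bar e}+y_ey_{\bar e}$. Since $1/g_u=y_{\bar e}+y_ew_e$, we have
$$g_u=(1+y_e)/\chi,\qquad p_e=y_e/\chi,\qquad 1-p_e-p_{\bar e}=y_ey_{\bar e}/\chi .$$
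These give (5) and the stated formula for $w_e$. If $e$ goes from $u$ to $v$, they also give
$$\frac{w_e}{1-w_ew_{\bar e}}=g_v,\qquad\frac{w_ew_{\bar e}}{1-w_ew_{\bar e}}=g_u-p_e. \tag{8}$$

Let $B_{ef}=w_f$ if $e\to f$, and $B_{ef}=0$ otherwise. Then $By=y-z1$, so the nonnegative matrix $B$ has spectral radius less than one. Write $B=(PO'-J)W$. Here $O$ and $P$ are the arc-by-vertex incidence matrices of starting and end points, $J$ reverses arcs, and $W=\operatorname{diag}(w_e)$. Inverting the $2\times2$ blocks of $I+JW$ and using (5) and (8), we find
$$I-O'W(I+JW)^{-1}P=(\Lambda+zI)\operatorname{diag}(g_u).$$
The Woodbury and Sylvester identities now yield
$$(\Lambda+zI)^{-1}=\operatorname{diag}(g_u)\{I+O'W(I-B)^{-1}P\},$$
$$\det(I-B)=\det(\Lambda+zI)\prod_ug_u\prod_{\rm edges}(1-w_ew_{\bar e}).$$
Expand $(I-B)^{-1}=\sum_{j\ge0}B^j$ and $-\log\det(I-B)=\sum_{j\ge1}\operatorname{tr}(B^j)/j$. Both are sums of nonnegative terms over nonbacktracking walks. Of the nontrivial walks, keep only those that go once around a cycle. This gives (6) and (7). ∎

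For $p,\bar p\ge0$ with $s=p+\bar p<1$, define
$$\psi_A=\frac{p^2(1-p)+\bar p^2(1-\bar p)}{1-s},$$
$$\psi_D=\tfrac12(p\log p+\bar p\log\bar p)-(1-p)\log(1-p)-(1-\bar p)\log(1-\bar p)+(1-s)\log(1-s).$$
At $p=\bar p=1/r$ we have $r\psi_A=2/(re_A)$ and $r\psi_D=-\log(re_D)$. By symmetry, the tangent planes at this point depend only on $s$. Denote their slopes by $\kappa_A$ and $\kappa_D$. Let $\Delta_A$ and $\Delta_D$ be the functions minus their tangent planes.

**Lemma 3.** *For $r\ge4$, both $\Delta_A$ and $\Delta_D$ are nonnegative, and they are bounded away from zero outside any neighborhood of $(1/r,1/r)$.*

*Proof.* Let $\phi(s)=s^2(2-s)/\{4(1-s)\}$, which is strictly convex. Then
$$\psi_A=s^2-p\bar p\,\frac{2-3s}{1-s}=\phi(s)+(p-\bar p)^2\frac{2-3s}{4(1-s)}.$$
The second form proves the claim on the compact set $s\le2/3$. For $s\ge2/3$, the first form gives $\psi_A\ge s^2\ge(s-5/16)+1/16$. The line $s-5/16$ is the tangent of $\phi$ at $1/2$. On this range it lies on or above the tangent at $2/r\le1/2$, so $\Delta_A\ge1/16$.

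The function $\Delta_D$ extends continuously to the closed triangle, and
$$\frac{\partial\psi_D}{\partial p}=\frac12\Big\{1+\log\frac{p(1-p)^2}{(1-s)^2}\Big\}.$$
Thus $\kappa_D=(1+\log\theta)/2$, where $\theta=(r-1)^2/\{r(r-2)^2\}<1$. At each boundary point other than $(1,0)$ and $(0,1)$, there is a direction into the triangle with slope $-\infty$. These two corners are not minimizers either, because $\psi_D(p,0)=\frac12p\log p$ and $\kappa_D<1/2$. So every minimizer is interior and satisfies
$$p(1-p)^2=\bar p(1-\bar p)^2=\theta(1-s)^2.$$
If $p\neq\bar p$, the cubic $x(1-x)^2-\theta(1-s)^2$ has roots $p$, $\bar p$ and $2-s$. Its coefficients give $p\bar p=(1-s)^2$ and then $\theta=2-s>1$, a contradiction. Hence $p=\bar p$. Since $p(1-p)^2/(1-2p)^2$ is strictly increasing on $(0,1/2)$, the only minimizer is $(1/r,1/r)$. ∎

**Theorem 1.** *Let $r\ge4$. Every $d\in\Omega_{n,k,t}$ satisfies*
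$$\mathcal E_A(d)\le e_A+O(\sqrt\omega),\qquad\mathcal E_D(d)\le e_D+O(\sqrt\omega),$$
*where the implied constants depend only on $r$.*

*Proof.* We may assume $a_1>0$. Fix $h\in\mathcal H$ and apply Lemma 2 with $z=\sqrt\omega$. The two Schur complements of $\Lambda+zI$ are at least $C_h+zI$ and $C_{-h}+zI$, and so both are at least $C^\circ+zI$. Therefore
$$2\operatorname{tr}(C^\circ+zI)^{-1}\ge\operatorname{tr}(\Lambda+zI)^{-1},\qquad\det(C^\circ+zI)\le\frac{\det(\Lambda+zI)}{\det(R+zI)}. \tag{9}$$
Below, $s$, $\psi$ and $\Delta$ are evaluated at $(p_e,p_{\bar e})$. By (5), $\sum_{\rm edges}(s-2/r)=-z\sum_ug_u$.

For the $A$-criterion, multiply the first equation of (5) by $g_u$ and sum over $u$:
$$\sum_ug_u=\sum_{\rm edges}\psi_A+z\sum_ug_u^2=\frac{2t}{re_A}+\sum_{\rm edges}\Delta_A+z\sum_u(g_u^2-\kappa_Ag_u).$$
The last term is at least $-O(tz)$. By (4), $\sum_{i\ge1}a_i^{-1}\ge\operatorname{tr}(C^\circ+zI)^{-1}-(8b+1)/z$. Together with (6) and (9), this gives
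$$\sum_{i\ge1}a_i^{-1}\ge\frac t{re_A}+\frac12\sum_{\rm edges}\Delta_A+\frac12\sum_\Gamma g_{u(\Gamma)}w(\Gamma)-O(t\sqrt\omega). \tag{10}$$

For the $D$-criterion, note that $1-w_ew_{\bar e}=(1-s)/\{(1-p_e)(1-p_{\bar e})\}$. Multiply the first equation of (5) by $\log g_u$ and use the second. This shows that the first two sums on the right of (7), with their signs, add up to
$$-\sum_{\rm edges}\psi_D-\frac12\sum_{\rm arcs}p_e\log p_e-z\sum_ug_u\log g_u.$$
Jensen's inequality and (5) give
$$\log(\deg u+z)\ge-\sum_{e\text{ leaving }u}p_e\log p_e-zg_u\log g_u .$$
Since $\log\det(R+zI)=\frac12\sum_u\log(\deg u+z)$, it follows from (7) and (9) that
$$\log\det(C^\circ+zI)\le t\log(re_D)-\sum_{\rm edges}\Delta_D-\sum_\Gamma w(\Gamma)+z\sum_u\big(\kappa_Dg_u-\tfrac12g_u\log g_u\big).$$
The last term is at most $O(tz)$. By (4), interlacing and $\operatorname{tr}C_d\le N$,
$$\log\det(C_d+zI)\le\log\det(C^\circ+zI)+8b\log\{1+N/(8bz)\}.$$
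Removing the factor $a_0+z=z$ gives
$$\sum_{i\ge1}\log a_i\le t\log(re_D)-\sum_{\rm edges}\Delta_D-\sum_\Gamma w(\Gamma)+O(t\sqrt\omega). \tag{11}$$
The theorem follows from (10), (11) and Lemma 3. ∎

**Remark 1.** No condition is placed on the replications, so designs with heavily replicated checks are included. The translation of a two-factor design into a graph is classical; see Bailey and Cameron (2009). The related problem of minimizing the average resistance of a graph with given average degree was studied by Johnson and Walters (2022).

## 3. Aliasing of neighbor effects: A necessary and sufficient condition for optimality

Consider the following conditions on a sequence of designs.

**(C.1)** For each $h\in\mathcal H$ and each fixed $j$, one can delete $o(t)$ edges from $G_h$ so that all degrees are at most $r$ and no cycle has length at most $j$.

**(C.2)** For all $h_1,h_2\in\mathcal H$ there is a permutation $f$ of the treatments such that $d(x+h_2)=f(d(x+h_1))$ for all but $o(t)$ plots $x$.

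Condition (C.1) spreads the adjacent pairs as widely as possible. Condition (C.2) says that all $m$ neighbor factors coincide, up to relabeling, on almost all plots. In one dimension it reads $d(x+2)=f(d(x))$. As in Kunert (1983), we ask when a finer model loses no information relative to a simpler one. The next lemma shows that here this happens only through aliasing.

**Lemma 4.** *Let $r\ge3$ and assume* (C.1). *Then the spectral distribution of each $C_h$ converges weakly to $\nu_r$. Moreover, $\nu_d\to\nu_r$ weakly if and only if* (C.2) *holds.*

*Proof.* By (C.1), $\sum_u|R_{uu}-r|=o(t)$. So we can make the design equireplicate by reassigning $o(t)$ plots. This affects neither condition and, by Lemma 1, no limiting spectrum. Now $G_h$ is $r$-regular and has $o(t)$ cycles of each length. Its adjacency eigenvalues are the singular values of $S_h$ and their negatives. Since $C_h=rI-S_hS_h'/r$, the first claim follows from McKay (1981).

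If (C.2) holds, each $L^\circ_{h_2}$ agrees with a column permutation of $L_{h_1}^\circ$ in all but $o(t)$ rows. Lemma 1 and (4) then give $\nu_d\to\nu_r$.

Conversely, suppose that $\nu_d\to\nu_r$. The matrices $0\le C^\circ\le C_{h_1}\le rI$ have the same limiting spectrum, so $\operatorname{tr}(C_{h_1}-C^\circ)=o(t)$. Let $\Pi$ be the projection onto the columns of all the $L_h^\circ$, and let $\Pi_1$ be the projection onto those of $L_{h_1}^\circ$. Put $F=(L_{h_1}^\circ)'L_{h_2}^\circ/r$, which is doubly stochastic. Then
$$S_{h_2}-S_{h_1}F=T'(I-\Pi_1)L_{h_2}^\circ=T'(\Pi-\Pi_1)L_{h_2}^\circ .$$
Hence
$$\|S_{h_2}-S_{h_1}F\|^2\le r\|(\Pi-\Pi_1)T\|^2=r\operatorname{tr}(C_{h_1}-C^\circ)=o(t).$$
There are only $o(t)$ parallel edges, so both $\|S_{h_1}\|^2$ and $\|S_{h_2}\|^2$ equal $rt+o(t)$. Therefore
$$\operatorname{tr}\{S_{h_1}'S_{h_1}(I-FF')\}=\|S_{h_1}\|^2-\|S_{h_1}F\|^2=o(t).$$
Note that $0\le I-FF'\le I$. For any $\eta>0$, split the space according to the eigenvalues of $S_{h_1}'S_{h_1}$ below and above $\eta$. This gives
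$$\operatorname{tr}(I-FF')\le t\Pr(Z^2\le\eta)+o(t).$$
Since $Z$ has a density, $\|F\|^2=t-o(t)$. The entries of $F$ are multiples of $1/r$, so a row with no entry equal to one has squared length at most $1-1/r$. Hence all but $o(t)$ rows contain a one. These ones lie in distinct columns, and any permutation $f$ that extends them satisfies (C.2). ∎

**Theorem 2.** *Let $r\ge4$. A sequence of designs satisfies $\mathcal E_A(d)\to e_A$ if and only if it satisfies* (C.1), (C.2) *and*
$$\sum_{i\ge1:\ a_i<1/4}a_i^{-1}=o(t). \tag{12}$$
*The same holds for $\mathcal E_D(d)\to e_D$, with $a_i^{-1}$ replaced by $\log(1/a_i)$ in* (12). *In either case $\nu_d\to\nu_r$.*

*Proof.* The mean of $\nu_d$ is at most $2r$. So the measures $\nu_d$ are tight, and $(\log a)_+$ is uniformly integrable with respect to them. If $\nu_d\to\nu_r$, the integrals of $1/a$ and $\log a$ over $[1/4,\infty)$ therefore converge to the values in (3). In that case convergence of the efficiency is equivalent to the corresponding version of (12). With Lemma 4, this proves sufficiency.

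For necessity, suppose that one of the efficiencies converges to its bound. Then the sums over edges and over cycles in (10), or in (11), are $o(t)$. Call an edge *good* if $p_e$ and $p_{\bar e}$ are both within $1/(2r^2)$ of $1/r$. By Lemma 3, all but $o(t)$ edges are good. By (5), no vertex meets $r+1$ good edges. On good edges, $w_e$ and the values of $g_u$ at both ends are at least $1/(2r)$. So only $o(t)$ cycles of length at most $j$ consist of good edges. Delete the edges that are not good and one edge from each such cycle. Since $h$ was arbitrary, (C.1) holds.

Let $\nu$ be a subsequential limit of $\nu_d$. By (4) and Lemma 4, $\nu$ is stochastically no larger than $\nu_r$. In the two cases, semicontinuity and (3) give, respectively,
$$\int a^{-1}d\nu\le\int a^{-1}d\nu_r,\qquad \int\log a\,d\nu\ge\int\log a\,d\nu_r .$$
Both integrands are strictly monotone, so $\nu=\nu_r$. Lemma 4 now gives (C.2), and the first paragraph gives (12). ∎

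**Corollary 1.** *Let $q=1$, $\mathcal H=\{\pm1\}$ and $r\ge4$. Suppose that no ordered pair of treatments occurs $r$ or more times at distance two. Then $\limsup\mathcal E_A(d)<e_A$ and $\limsup\mathcal E_D(d)<e_D$.*

*Proof.* Otherwise, by Theorems 1 and 2, a subsequence satisfies (C.1) and (C.2). Along it, the pair $(u,f(u))$ occurs $r$ times at distance two for all but $o(t)$ treatments $u$. ∎

## 4. Designs attaining the bound

Conditions (C.1) and (C.2) can be met together by using an abelian covering of a graph of large girth.

Let $\ell$ be even and put $\mathcal Z=(\mathbb Z/\ell\mathbb Z)^q$. Call an element even or odd according to its coordinate sum, and fix an odd element $c$. A *tile* is a cube of side $\ell$ whose plots are indexed by $\mathcal Z$. A plot is *interior* if all its neighbors lie in its own tile.

Let $\mathcal G$ be an $r$-regular graph with $n_0$ vertices. The *main treatments* are the $t_0=n_0\ell^q/2$ pairs $(i,x)$, with $i$ a vertex and $x$ even. The pairs with $x$ odd are called *labels*. Orient the edges of $\mathcal G$ arbitrarily. For each edge from $i$ to $j$, fill one *main tile* as follows.

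| position $x$ | treatment | label |
|---|---|---|
| even | $(i,x)$ | $(j,x+c)$ |
| odd | $(j,x+c)$ | $(i,x)$ |

Every $h\in\mathcal H$ is odd. Hence *the neighbor at offset $h$ of an interior plot with label $(i,y)$ receives the treatment $(i,y+h)$.* In particular, the total neighbor effect on an interior plot depends only on its label.

Join the treatment and the label of each plot of the main tiles. The resulting bipartite graph $\tilde{\mathcal G}$ has the edges $\{(i,x),(j,x+c)\}$ and is a covering of $\mathcal G$. It is therefore $r$-regular, with girth at least that of $\mathcal G$.

Tile boundaries and block effects may leave a few contrasts poorly estimated. The proof below corrects this with a vanishing proportion of check plots.

**Theorem 3.** *For $r\ge3$ there is a sequence $d^*\in\Omega_{n,k,t}$ that satisfies* (C.1), (C.2) *and*
$$\int a^{-\alpha}d\nu_{d^*}\to\int a^{-\alpha}d\nu_r\qquad\text{for every }\alpha>0.$$
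*In particular, $\mathcal E_A(d^*)\to e_A$ and $\mathcal E_D(d^*)\to e_D$. Hence* (2) *holds for $r\ge4$.*

*Proof.* Let $\ell\to\infty$ with $\ell=o(\min_jk_j)$, so that $\ell^q=o(t)$. Pack the blocks with tiles covering $N-o(N)$ plots. Fix $0<\delta\le1/2$ for the moment, and let $n_0$ be the largest even integer for which $t_0\le(1-\delta)t$. Then $n_0\to\infty$ and $t-t_0=\delta t+o(t)$. By Erdős and Sachs (1963), $r$-regular graphs of girth exceeding any given bound exist for all large even orders. So we can choose $\mathcal G$ with girth tending to infinity. The main tiles occupy $rt_0$ plots, and the remaining tiles occupy $\delta rt+o(t)$ plots.

*The main tiles.* Let $M$ be the information matrix for the main treatments from the interior plots of the main tiles, with label effects and tile effects as nuisance parameters. Let $S$ be the treatment-by-label adjacency matrix of $\tilde{\mathcal G}$. There are $o(t)$ tiles and $o(t)$ noninterior plots. By Lemma 1, $M$ differs from $rI-SS'/r$ by rank $o(t)$, so its spectral distribution tends to $\nu_r$. In particular, the number $j_0$ of its eigenvalues below $1/4$ is $o(t)$.

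With $\zeta=(j_0+1)/t$, we have $\operatorname{tr}(M+\zeta I)^{-1}\le5t$. Lemma 5 of the Appendix gives a diagonal matrix $D$, with nonnegative integer entries summing to $\lfloor\delta t/10\rfloor$, such that for large $t$
$$M+D/4\ge(\delta/100)I. \tag{13}$$

*The check tiles.* Choose one treatment that is not a main treatment, and call it the control. In each remaining tile, give the control to all odd plots, to all noninterior plots, and to a quarter, rounded up, of the interior even plots. The number of plots left free is
$$(3/8-o(1))\delta rt\ge(9/8-o(1))\delta t .$$
On these plots, place each main treatment $u$ exactly $D_{uu}$ times, and each other treatment except the control once. This takes $(11/10+o(1))\delta t$ plots, so there is room. Give the control to all plots still unassigned.

*The information.* The form $\tau'C_d\tau$ is the minimum, over the nuisance parameters, of the sum of squares of the means in (1). It can only decrease if we discard plots or minimize separately over disjoint sets of plots. Set the control's entry of $\tau$ to zero. The interior plots of the main tiles contribute at least the quadratic form of $M$.

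In a check tile, the interior even plots have only the control as neighbors, so their nuisance terms are equal. They contribute at least the sum of squares of their $\tau$-values about the mean. At least a quarter of these values are zero. By the Cauchy–Schwarz inequality, the contribution is at least one quarter of the uncentered sum of squares.

Thus $C_d$, with the control's row and column deleted, is at least $\operatorname{diag}(M+D/4,\ I/4)$. By interlacing, $a_1,\dots,a_{t-1}$ are at least the corresponding ordered eigenvalues of this matrix. Use (13) for the $j_0$ smallest eigenvalues of $M+D/4$, and $M+D/4\ge M$ for the others. We obtain, for every $\alpha>0$,
$$\limsup\int a^{-\alpha}d\nu_d\le\int a^{-\alpha}d\nu_r+4^\alpha\delta .$$

Now let $\delta\to0$ slowly enough that $\limsup\int a^{-\alpha}d\nu_d\le\int a^{-\alpha}d\nu_r$ for every positive integer $\alpha$. Call the resulting sequence $d^*$. All but $o(t)$ of its plots are interior plots of main tiles. These plots form a subgraph of $G_h$ isomorphic to a subgraph of $\tilde{\mathcal G}$, so (C.1) holds. They also satisfy (C.2), with $f(i,x)=(i,x+h_2-h_1)$ on the main treatments. Lemma 4 gives $\nu_{d^*}\to\nu_r$. All negative moments are eventually bounded, so $a^{-\alpha}$ and $\log a$ are uniformly integrable. The conclusions follow from (3) and Theorem 1. ∎

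Against equireplicate competitors, the optimality extends to all of Kiefer's $\Phi_\alpha$-criteria with $0<\alpha<\infty$, and to $r=3$.

**Proposition 1.** *For $r\ge3$ and $\alpha>0$, every sequence of equireplicate designs satisfies $\liminf\int a^{-\alpha}d\nu_d\ge\int a^{-\alpha}d\nu_r$.*

*Proof.* For $z>0$, the matrix $(C_h+zI)^{-\alpha}$ is a convergent power series in $S_hS_h'$ with nonnegative coefficients. Closed walks from a vertex of the $r$-regular tree project to distinct closed walks in $G_h$, so $\operatorname{tr}(S_hS_h')^j\ge t\,\mathbb EZ^{2j}$. Hence $t^{-1}\operatorname{tr}(C_h+zI)^{-\alpha}\ge\int(a+z)^{-\alpha}d\nu_r$. Apply (4) and then let $z\to0$. ∎

**Remark 2.** The parity assumption on $\mathcal H$ was not used in Sections 2 and 3, but some such assumption is needed for Theorem 3. If $h_1$, $h_2$ and $h_2-h_1$ all belong to $\mathcal H$, then (C.2) contradicts (C.1) for the offset $h_2-h_1$. Thus the bounds are not attained if second neighbors in a line, or diagonal neighbors in the plane, are added to the model.

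## 5. Randomized designs and correlated errors

Without aliasing, each set of neighbor effects has its own cost.

**Theorem 4.** *Let $r\ge3$. Let $d$ be chosen uniformly from the equireplicate designs or, when $k=t$, from the complete block designs. Then*
$$\mathcal E_A(d)\le\frac{(r-1-m)_+}{r-1}+o_p(1).$$

*Proof.* Let $X=(T\,|\,L_h^\circ,\ h\in\mathcal H)$. Join each plot to the $m+1$ columns of $X$ in which its row has a one. The column for treatment $u$ and offset $h$, with $h=0$ for $T$, is joined to the $r$ plots $x-h$ such that $d(x)=u$.

Explore this graph to a fixed depth from a column of $T$, revealing the randomization only as needed. There are two kinds of step. One reveals the treatment on an unseen plot, and with probability $1-o(1)$ this treatment is new. The other reveals the remaining plots of a treatment, and with probability $1-o(1)$ these are far from one another and from all plots seen so far. When all these events occur, the columns reached belong to distinct treatments, and the explored graph is a tree.

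Fix $z>0$. The eigenvalues of $X'X$ are at most $r(m+1)$, so $(X'X+zI)^{-1}$ can be uniformly approximated by polynomials in $X'X$. The average of its first $t$ diagonal entries therefore converges in probability to the value $g(z)$ at the root of the infinite tree. Taking Schur complements over the subtrees gives
$$\frac1{g(z)}=z+\frac r{1+mv},\qquad\frac1v=z+\frac{r-1}{1+mv},\qquad v>0.$$
As $z\downarrow0$, we have $v\to1/(r-1-m)_+$, and so $g(z)\to(r-1)/\{r(r-1-m)_+\}$, with $1/0=\infty$. The Schur complement of $X'X+zI$ for $\tau$ is at least $C^\circ+zI$. With (4), this gives $t^{-1}\sum_{i\ge1}a_i^{-1}\ge g(z)-o_p(1)$ for every $z>0$, which proves the theorem. ∎

Next let $\operatorname{Var}(\varepsilon)=I_n\otimes\Sigma$ with $\Sigma$ unknown. We take a minimax view, in the spirit of Kiefer and Wynn (1984). Fix a summable function $\rho\ge0$ on $\mathbb Z^q$. Let $\mathcal C$ be the class of correlation matrices such that $|\Sigma(x,y)|\le\rho(x-y)$ for $x\neq y$. For suitable $\rho$, it contains all AR(1) matrices with parameter in a given compact subset of $(-1,1)$. For an unbiased linear estimator $KY$ of $\tau-\bar\tau1_t$, put
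$$V(d,K,\Sigma)=\operatorname{tr}\{K(I_n\otimes\Sigma)K'\}/(t-1).$$

**Theorem 5.** (i) *If $r\ge3$ and $K$ is the ordinary least squares estimator under $d^*$, then $V(d^*,K,\Sigma)\to1/(re_A)$ uniformly over $\Sigma\in\mathcal C$.*

(ii) *If $r\ge4$, then $\inf_{d,K}\sup_{\Sigma\in\mathcal C}V(d,K,\Sigma)\to1/(re_A)$.*

*Proof.* Since $I_k\in\mathcal C$, part (ii) follows from part (i), Theorem 1 and the Gauss–Markov theorem.

For (i), Theorem 3 gives $\|K\|^2=t/(re_A)+o(t)$. For a lag $y\ne0$, put $Q_y=\sum_x|(K'K)_{x,x+y}|$, the sum being over pairs of plots in the same block. Then
$$|(t-1)V-\|K\|^2|\le\sum_{y\neq0}\rho(y)Q_y,\qquad Q_y\le\|K\|^2 .$$
By dominated convergence, it suffices to show that $Q_y=o(t)$ for each fixed $y$.

Fix $h$ and $j$. Call a treatment $u$ *clean* if its ball of radius $j$ in $G_h$ is a ball of the $r$-regular tree and all edges of this ball are interior plots of main tiles. All but $o(t)$ treatments are clean. Put $\pi_i=\sum_{l=i}^{j-1}\{r(r-1)^l\}^{-1}$.

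For a clean $u$, choose parameter values as follows. At each vertex at distance $i<j$ from $u$, let the entry of $\tau$ be $\pi_i$ if $i$ is even, and let the entry of $\lambda_h$ be $-\pi_i$ if $i$ is odd. Set all other parameters to zero. The resulting mean vector $\gamma_u$ equals $\pm\{r(r-1)^i\}^{-1}$ on the $r(r-1)^i$ edges between distances $i$ and $i+1$, for $i<j$, and vanishes elsewhere. Hence $\|\gamma_u\|^2=\pi_0$. By unbiasedness, $(K\gamma_u)_u=\pi_0-O(1/t)$.

Let $K_j$ have row $\gamma_u'$ for each clean $u$, and zero rows otherwise. Then
$$\|K-K_j\|^2=t\{1/(re_A)-\pi_0\}+o(t),$$
and $\pi_0\to1/(re_A)$ as $j\to\infty$.

Two plots of the same main tile cover the same edge of $\mathcal G$. Once the girth exceeds $2j$, they cannot lie in the same clean ball. So $(K_j'K_j)_{x,x+y}=0$ for all but $o(t)$ plots $x$, and the remaining entries are bounded. The Cauchy–Schwarz inequality now gives
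$$Q_y\le o(t)+\|K-K_j\|(\|K\|+\|K_j\|).$$
Letting $j\to\infty$ after $t\to\infty$ completes the proof. ∎

## 6. Examples

The following table compares the limits attained by $d^*$ with the bounds of Theorem 4.

| $r$ | 3 | 4 | 5 | 6 | 8 |
|---|---|---|---|---|---|
| $\mathcal E_D(d^*)$, any $m$ | 0.593 | 0.712 | 0.777 | 0.818 | 0.866 |
| $\mathcal E_A(d^*)$, any $m$ | 0.500 | 0.667 | 0.750 | 0.800 | 0.857 |
| bound on $\mathcal E_A$, randomized, $m=2$ | 0 | 0.333 | 0.500 | 0.600 | 0.714 |
| bound on $\mathcal E_A$, randomized, $m=4$ | 0 | 0 | 0 | 0.200 | 0.429 |

In a two-dimensional trial with at most five replicates, the average variance under randomization diverges, while it stays bounded under $d^*$.

Aliasing also helps in small experiments. For a computation by hand, take $t=13$, $r=4$, $\mathcal H=\{\pm1\}$ and circular blocks, that is, blocks with guard plots. Let the treatments be the residues modulo 13. For $c=2,3$, form a block of length 26 with treatment $x$ at each even position $x$ and treatment $x+c$ at each odd position $x$:

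```
0 3 2 5 4 7 6  9 8 11 10 0 12 2 1 4 3 6 5 8 7 10 9 12 11 1
0 4 2 6 4 8 6 10 8 12 10 1 12 3 1 5 3 7 5 9 7 11 9  0 11 2
```

The right neighbor of each plot equals its left neighbor plus two. Each block contains every treatment twice, so the block effects cost nothing. Thus $C_d=4I-S^2/4$, where $S$ is the circulant matrix with differences $\pm2,\pm3$. The nontrivial eigenvalues of $S$ are the roots of $x^3+x^2-4x+1$, each with multiplicity four. This gives $\mathcal E_A=465/608\approx0.765$.

A conventional use of 52 plots is given by the four circular blocks $(0,u,2u,\dots,12u)$, with $u$ in the difference set $\{1,2,4,10\}$. Here no ordered pair is repeated at distance one or two. For a 13th root of unity $\xi\ne1$, put $\sigma_j=\sum_u\xi^{ju}$, so that $|\sigma_1|^2=|\sigma_2|^2=3$. The corresponding eigenvalue of $C_d$ is
$$4-\{24-2\operatorname{Re}(\sigma_1^2\bar\sigma_2)\}/13 .$$
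The set contains no nontrivial arithmetic progression of length three, so $\sigma_1^2\bar\sigma_2$ has average $(13\cdot4-64)/12=-1$. The mean eigenvalue is therefore 2, and $\mathcal E_A\le0.5$.

We close with the limits of these results. They are asymptotic, and they do not determine the optimum for bounded block size, for a known $\Sigma$ that is not of type-$H$, for the $E$-criterion, or among all designs when $r\le3$. In the undirectional model of Zheng (2015), the information is at least $C_d$. So $d^*$ achieves at least $e_A$ and $e_D$ there, but we do not claim that it is optimal.

## Appendix: The algorithm for filling the check tiles

The following is the lower barrier argument of Batson, Spielman and Srivastava (2012), applied to coordinate vectors.

**Lemma 5.** *Let $M\ge0$ have order at most $t$, and let $\zeta>0$ satisfy $\operatorname{tr}(M+\zeta I)^{-1}\le5t$. For each integer $i\ge0$ there is a diagonal matrix $D$, with nonnegative integer entries summing to $i$, such that $M+D/4\ge\{i/(9t)-\zeta\}I$.*

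*Proof.* Put $\eta=1/(9t)$. We show by induction that $D$ can be chosen so that $A_i=M+D/4+(\zeta-i\eta)I$ is positive definite with $\operatorname{tr}A_i^{-1}\le5t$. This holds for $i=0$.

Given $A_i$, let $A=A_i-\eta I$. It is positive definite because $\eta<1/(5t)$. Denote its eigenvalues by $x_l$, and put
$$\Delta=\operatorname{tr}A^{-1}-\operatorname{tr}A_i^{-1}=\eta\sum_l\frac1{x_l(x_l+\eta)}.$$
Since $\eta\sum_l(x_l+\eta)^{-1}\le1$, the Cauchy–Schwarz inequality gives
$$\Delta^2\le\eta\sum_l\frac1{x_l^2(x_l+\eta)}=\operatorname{tr}A^{-2}-\Delta/\eta .$$
Adding $1/4$ to the $u$th diagonal entry of $A$ lowers the trace of its inverse by $(A^{-2})_{uu}/\{4+(A^{-1})_{uu}\}$. Choose $u$ to maximize this ratio. The reduction is at least
$$\frac{\operatorname{tr}A^{-2}}{4t+\operatorname{tr}A^{-1}}\ge\frac{\operatorname{tr}A^{-2}}{1/\eta+\Delta}\ge\Delta .$$
Increasing $D_{uu}$ by one therefore gives $\operatorname{tr}A_{i+1}^{-1}\le\operatorname{tr}A_i^{-1}$. ∎

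## References

Azaïs, J.-M., Bailey, R. A. and Monod, H. (1993). A catalogue of efficient neighbour-designs with border plots. *Biometrics* **49** 1252–1261.

Bailey, R. A. and Cameron, P. J. (2009). Combinatorics of optimal designs. In *Surveys in Combinatorics 2009* 19–73. Cambridge Univ. Press.

Bailey, R. A., Cameron, P. J., Filipiak, K., Kunert, J. and Markiewicz, A. (2017). On optimality and construction of some circular repeated-measurements designs. *Statist. Sinica* **27** 1–22.

Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* **41** 1704–1721.

Besag, J. and Kempton, R. (1986). Statistical analysis of field experiments using neighbouring plots. *Biometrics* **42** 231–251.

Druilhet, P. (1999). Optimality of neighbour balanced designs. *J. Statist. Plann. Inference* **81** 141–152.

Erdős, P. and Sachs, H. (1963). Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* **12** 251–257.

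Hedayat, A. S., Xu, H. and Zheng, W. (2020). Optimal designs for the two-dimensional interference model. *J. Amer. Statist. Assoc.* **115** 1812–1821.

Johnson, J. R. and Walters, M. (2022). Optimal resistor networks. arXiv:2206.08095.

Kempton, R. A. (1982). Adjustment for competition between varieties in plant breeding trials. *J. Agric. Sci.* **98** 599–611.

Kiefer, J. and Wynn, H. P. (1984). Optimum and minimax exact treatment designs for one-dimensional autoregressive error processes. *Ann. Statist.* **12** 431–450.

Kunert, J. (1983). Optimal design and refinement of the linear model with applications to repeated measurements designs. *Ann. Statist.* **11** 247–257.

Kunert, J. and Martin, R. J. (2000). On the determination of optimal designs for an interference model. *Ann. Statist.* **28** 1728–1742.

Kunert, J. and Mersmann, S. (2011). Optimal designs for an interference model. *J. Statist. Plann. Inference* **141** 1623–1632.

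Kushner, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

McKay, B. D. (1981). The expected eigenvalue distribution of a large regular graph. *Linear Algebra Appl.* **40** 203–216.

McKay, B. D. (1983). Spanning trees in regular graphs. *European J. Combin.* **4** 149–160.

Watanabe, Y. and Fukumizu, K. (2009). Graph zeta function in the Bethe free energy and loopy belief propagation. *Adv. Neural Inf. Process. Syst.* **22**.

Zheng, W. (2015). Universally optimal designs for two interference models. *Ann. Statist.* **43** 501–518.

Zheng, W., Ai, M. and Li, K. (2017). Identification of universally optimal circular designs for the interference model. *Ann. Statist.* **45** 1462–1487.
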